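\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\BCFW}{\mathrm{BCFW}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A Short Proof of the BCFW Tiling of the ABJM Amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oren Perlstein and Tessler \cite{OT} proved that the BCFW cells tile the ABJM amplituhedron $\mathcal O_k(\Lambda)$ for every strongly positive $\Lambda$. We give a short proof, based on counting sign changes and on elementary properties of simple polygons. Strong positivity enters only through the positivity of the planar Mandelstam variables.
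\end{abstract}

\tableofcontents

\section{Introduction}

The amplituhedron of Arkani-Hamed and Trnka \cite{AT} turns the BCFW recursion for scattering amplitudes into a decomposition of a geometric space. Its counterpart for ABJM theory was defined in \cite{HKWZ,HKZ}, and was expected to decompose into images of the cells of the positive orthogonal Grassmannian found in \cite{HW}. This was established in \cite{OT} for strongly positive external data. The purpose of this paper is to give a simpler proof.

\subsection{A Brief Review of the Positive Orthogonal Grassmannian and the ABJM Amplituhedron}

Let $k\ge2$, and let $\eta$ be the $2k\times2k$ matrix $\mathrm{diag}(1,-1,\dots,1,-1)$. We identify a matrix of full rank with its row span. The space $\OG^{\ge}_{k,2k}$ consists of the $k$-planes $C\subset\R^{2k}$ with $C\eta C^\intercal=0$ whose Pl\"ucker coordinates $\Delta_I(C)$ are non-negative \cite{HWX,GP}. It is compact. Its \emph{top cell} $\OG^{>}_{k,2k}$ is the subset where all $\Delta_I$ are positive.

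A $2k\times(k+2)$ matrix $\Lambda$ is \emph{positive} if its maximal minors are positive. In this case $C\Lambda$ has rank $k$ for all $C\in\OG^{\ge}_{k,2k}$ \cite{AT}. The \emph{ABJM amplituhedron} $\mathcal O_k(\Lambda)$ is the image of
\[
\widetilde\Lambda:\OG^{\ge}_{k,2k}\to\Gr_{k,k+2},\qquad C\mapsto C\Lambda .
\]
Write $\langle Y\,i\,j\rangle$ for the determinant of $Y$ with the rows $\Lambda_i,\Lambda_j$ appended. The \emph{planar Mandelstam variables} are
\[
S_I(Y)=\sum_{\{i,j\}\subset I}(-1)^{i-j+1}\langle Y\,i\,j\rangle^2,
\]
where $I\subset[2k]$ is a cyclic interval with $2\le|I|\le2k-2$.

\subsection{BCFW Tilings}

The set $\BCFW_k$ of BCFW graphs $\Gamma$, and their cells $\Omega_\Gamma\subset\OG^{\ge}_{k,2k}$, are recalled in Section~\ref{sec:cells}. As in \cite{OT}, their images are said to \emph{tile} $\mathcal O_k(\Lambda)$ if the following hold.
\begin{itemize}
\item \emph{Injectivity}: $\widetilde\Lambda$ is injective on each $\Omega_\Gamma$.
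\item \emph{Separation}: the images $\widetilde\Lambda(\Omega_\Gamma)$ are pairwise disjoint.
\item \emph{Surjectivity}: their union is open and dense in $\mathcal O_k(\Lambda)$.
\end{itemize}

\subsection{Main Results}

We reprove both main theorems of \cite{OT}.

\begin{thm}\label{thm:inj}
Let $\Lambda$ be positive. Then $\widetilde\Lambda$ maps each BCFW cell injectively onto an open subset of $\mathcal O_k(\Lambda)$. Adjacent BCFW cells are locally separated along their common codimension $1$ boundary.
\end{thm}

The precise form of the last assertion is Proposition~\ref{prop:local}. Call a positive $\Lambda$ \emph{Mandelstam-positive} if all planar Mandelstam variables are positive on $\widetilde\Lambda(\OG^{>}_{k,2k})$.

\begin{thm}\label{thm:tiling}
For every $k\ge2$ and every Mandelstam-positive $\Lambda$, the images of the BCFW cells tile $\mathcal O_k(\Lambda)$. In particular, this holds for every strongly positive $\Lambda$.
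\end{thm}

We do not treat the further results of \cite{OT} on deeper boundary strata, on the boundary of $\mathcal O_k(\Lambda)$, or on the construction of strongly positive matrices.

\subsection{Relation with Existing Literature}

The proof in \cite{OT} follows the strategy of \cite{ELT}. It inverts $\widetilde\Lambda$ by promotions, classifies the boundaries of the cells, compares derivatives of the functions that cut them out, and concludes with a degree argument.

The work closest to ours is Galashin's proof of the BCFW tiling of the momentum amplituhedron \cite{Gal}, and we take the overall plan from it. One regards a point of the amplituhedron as a null polygon with a simple planar projection, moves one vertex until a Mandelstam variable vanishes, and cuts the polygon in two, keeping track of the angles. Appendix~A of \cite{Gal} describes the ABJM version of this recursion in terms of Chelkak's s-embeddings \cite{Che}, and sketches how the tiling proof extends to it. That route rests on the correspondence between points of the amplituhedron and origami crease patterns. The quadrilaterals of our Section~\ref{sec:sep} are the tangential quadrilaterals of an s-embedding. The light cone picture of the ABJM amplituhedron and of its BCFW terms appears in \cite{LS,FGLS}. Describing a point by a plane with a prescribed number of sign changes goes back to \cite{ATT,KW}.

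Our contribution is a complete proof which needs neither the boundary analysis of \cite{OT} nor the origami correspondence. Three short arguments take their place.
\begin{itemize}
\item One count of sign changes shows that undoing a BCFW step preserves the sign conditions (Lemma~\ref{lem:split}). The step is then inverted by the root at which a quadratic polynomial decreases.
\item A change of Lorentz frame and a winding number show that the moving vertex never enters the light cone of another vertex (Lemma~\ref{lem:overshoot}). This gives global separation directly.
\item Simultaneous vanishing of Mandelstam variables is removed by moving a single vertex (Lemma~\ref{lem:contact}), so no genericity assumption is carried through the recursion.
\end{itemize}
Beyond the definitions, we use the Gantmacher--Krein theorem, the Jordan curve theorem for polygons, and the angle sum of a simple polygon. Temperley--Lieb immanants appear only in Section~\ref{sec:strong}, because strong positivity is defined in terms of them.

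\subsection{Plan of the Paper}

Section~\ref{sec:background} describes the cells and the polygons. Sections~\ref{sec:inj} and~\ref{sec:local} prove Theorem~\ref{thm:inj}. Section~\ref{sec:strong} checks that strongly positive matrices are Mandelstam-positive. Section~\ref{sec:tiling} proves Theorem~\ref{thm:tiling}, and does not depend on Section~\ref{sec:local}.

\section{BCFW Cells and the ABJM Amplituhedron}\label{sec:background}

Throughout, a vector $v\in\R^{2k}$ is extended to a sequence indexed by $\mathbb Z$ by the rule
\[
v_{i+2k}=(-1)^{k-1}v_i .
\]

\subsection{BCFW Cells}\label{sec:cells}

The cells are built by two operations. The first is the linear map $\Rot_m(t)$, which acts on the entries $m,m+1$ (mod $2k$) by
\[
(v_m,v_{m+1})\mapsto(v_m\cosh t+v_{m+1}\sinh t,\ v_m\sinh t+v_{m+1}\cosh t).
\]
It preserves the form $\eta$. If exchanging $m$ and $m+1$ turns $I$ into $I'\ne I$, it replaces $\Delta_I$ by $\Delta_I\cosh t+\Delta_{I'}\sinh t$, and it fixes the other Pl\"ucker coordinates. So for $t\ge0$ it preserves $\OG^{\ge}_{k,2k}$, and positive coordinates stay positive. Applying sufficiently many of these maps with small $t>0$ makes all coordinates positive. Hence the top cell is dense in $\OG^{\ge}_{k,2k}$.

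The second operation is amalgamation \cite{ABCGPT}. Let $k_R,k_L\ge2$, and put $k=k_R+k_L-1$ and $j=2k_R-1$. For $C_R\in\OG^{\ge}_{k_R,2k_R}$ and $C_L\in\OG^{\ge}_{k_L,2k_L}$, let $C_R\bowtie C_L$ be the space of all $v\in\R^{2k}$ such that, for some $\nu\in\R$,
\[
v^R=(v_1,\dots,v_j,\nu)\in C_R,\qquad v^L=(\nu,v_{j+1},\dots,v_{2k})\in C_L .
\]
A maximal isotropic space $C$ contains no coordinate vector, and since $C^\perp=C\eta$ it has no zero column. Therefore $v$ determines $\nu$, the maps $v\mapsto v^R$ and $v\mapsto v^L$ are onto $C_R$ and $C_L$, and $C_R\bowtie C_L$ is a $k$-plane depending continuously on $(C_R,C_L)$. It is isotropic, and its non-zero Pl\"ucker coordinates are products of those of $C_R$ and $C_L$. Thus it lies in $\OG^{\ge}_{k,2k}$.

\begin{dfn}[\cite{HW}; see {\cite[Section 2.1]{OT}}]
The only graph in $\BCFW_2$ is a single crossing, and its cell is $\OG^{>}_{2,4}$. For $k\ge3$, a graph $\Gamma=(R,L)\in\BCFW_k$ is obtained from $R\in\BCFW_{k_R}$ and $L\in\BCFW_{k_L}$ by joining the last leg of $R$ to the first leg of $L$, and then crossing the legs $2k$ and $1$. In the parametrization of cells by graphs \cite{HW,HWX}, joining legs is amalgamation and crossing legs is a rotation, so that
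\[
\Omega_\Gamma=\{\Rot_0(t)(C_R\bowtie C_L):\ t>0,\ C_R\in\Omega_R,\ C_L\in\Omega_L\}.
\]
\end{dfn}

Call $C\in\OG^{\ge}_{k,2k}$ \emph{regular} if $v\mapsto(v_i,v_{i+1})$ maps $C$ onto $\R^2$ for every $i$. Equivalently, each cyclically consecutive pair lies in some $I$ with $\Delta_I(C)>0$. Points of the top cell are regular, and $\Rot_0(t)$ preserves regularity for $t\ge0$. So does amalgamation: the only new pairs are $(v_j,v_{j+1})$ and $(v_{2k},v_1)$, and either can be prescribed freely with $\nu=0$. Hence all points of BCFW cells are regular.

\subsection{Configurations}

A \emph{configuration} is a $2\times2k$ matrix $z$ with $z\eta z^\intercal=0$. We denote its columns by $z_i\in\R^2$, write $z\subset C$ if its rows lie in $C$, and put $\br ab=\det(a,b)$. The \emph{vertices} of $z$ are the symmetric $2\times2$ matrices $x_i$, $i\in\mathbb Z/2k$, defined up to a common translation by
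\[
x_i-x_{i-1}=(-1)^iz_iz_i^\intercal .
\]
Set $S_{ab}(z)=-\det(x_b-x_a)$. By the Cauchy--Binet formula, for $a<b$,
\begin{equation}\label{eq:S}
S_{ab}(z)=\sum_{a<i<j\le b}(-1)^{i-j+1}\br{z_i}{z_j}^2,\qquad\text{so}\qquad S_{i-1,i+1}(z)=\br{z_i}{z_{i+1}}^2 .
\end{equation}
If no $\br{z_i}{z_{i+1}}$ vanishes, let $\phi_i\in(0,\pi)$ be the counterclockwise angle from the line $\R z_i$ to the line $\R z_{i+1}$. The sum $\Phi(z)=\phi_1+\dots+\phi_{2k}$ is a multiple of $\pi$.

\begin{dfn}
A configuration $z$ is \emph{wound} if $\br{z_i}{z_{i+1}}>0$ for all $i$ and $\Phi(z)=(k-1)\pi$. It is \emph{spacelike} if $S_{ab}(z)>0$ whenever $a-b\not\equiv0,\pm1\pmod{2k}$. For $\Gamma\in\BCFW_k$, let $U_\Gamma$ be the set of wound configurations contained in some $C\in\Omega_\Gamma$.
\end{dfn}

Both conditions are open, and are invariant under $z\mapsto gz$ for $\det g>0$. For $k=2$, a configuration is wound exactly when its six minors are positive. It is then spacelike, and its row span lies in $\OG^{>}_{2,4}$.

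Fix a positive $\Lambda$. To $Y\in\Gr_{k,k+2}$ attach the $2$-plane $\mu_Y=\{(\Lambda a)^\intercal\eta:\ Ya=0\}$, which depends continuously on $Y$. For $C\in\OG^{\ge}_{k,2k}$ we have $C^\perp=C\eta$, so $\mu_Y\subset C$ means that $\ker Y\subset\ker(C\Lambda)$. That is,
\begin{equation}\label{eq:fiber}
\widetilde\Lambda(C)=Y\iff\mu_Y\subset C .
\end{equation}
In particular, if $Y\in\mathcal O_k(\Lambda)$, then a basis $z$ of $\mu_Y$ is a configuration. Up to sign, $z_i$ is the image of $\Lambda_i$ in $\R^{k+2}/Y\cong\R^2$. So $\br{z_i}{z_j}^2$ equals $\langle Y\,i\,j\rangle^2$ up to a common positive factor. By \eqref{eq:S}, $z$ is spacelike exactly when all planar Mandelstam variables are positive at $Y$.

\subsection{Shifting and Cutting}

The map $\Rot_m$ preserves $\br{z_m}{z_{m+1}}$ and $z_mz_m^\intercal-z_{m+1}z_{m+1}^\intercal$. It therefore moves the vertex $x_m$ and no other. Write
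\[
z(s)=\Rot_0(-s)z,\qquad f_m(s)=S_{0m}(z(s))\quad(2\le m\le2k-2),
\]
and let $x_0(s)$ be the moving vertex.

Let $j$ be odd, $3\le j\le2k-3$, and suppose that $x_0-x_j=\nu\nu^\intercal$ with $\nu\in\R^2$. Then the \emph{halves}
\[
z^R=(z_1,\dots,z_j,\nu),\qquad z^L=(\nu,z_{j+1},\dots,z_{2k})
\]
are configurations, with vertices $x_0,x_1,\dots,x_j$ and $x_0,x_j,\dots,x_{2k-1}$. By definition, $z\subset C_R\bowtie C_L$ if and only if $z$ has halves with $z^R\subset C_R$ and $z^L\subset C_L$.

A zero of a function is \emph{descending} if the derivative there is negative.

\begin{lem}\label{lem:shift}
\begin{enumerate}
\item The function $f_m$ has at most one descending zero. If $f_m(0)>0$ and $t>0$ is a descending zero, then $t$ is the first positive zero.
\item Suppose that $j$ is odd and $x_0-x_j=\nu\nu^\intercal$. For $m\in\{0,j\}$,
\begin{equation}\label{eq:der}
\frac{d}{ds}\Big|_{s=0}S_{0j}\bigl(\Rot_m(-s)z\bigr)=-2\br{z_m}{\nu}\br{\nu}{z_{m+1}} .
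\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $x_0(s)=x_1+z_1(s)z_1(s)^\intercal$, the entries of $z_1(s)$ are linear combinations of $e^{\pm s}$, and $\det(M+aa^\intercal)=\det M+a^\intercal\mathrm{adj}(M)a$. So $e^{2s}f_m(s)$ is a polynomial of degree at most $2$ in $e^{2s}$, which gives (1).

In both cases of (2), the derivative of $x_0-x_j$ is $-(z_mz_{m+1}^\intercal+z_{m+1}z_m^\intercal)$. The differential of $\det$ at $\nu\nu^\intercal$ sends $ab^\intercal$ to $\br\nu a\br\nu b$, and \eqref{eq:der} follows.
\end{proof}

\section{Injectivity}\label{sec:inj}

In this section we prove the first assertion of Theorem~\ref{thm:inj}. It follows from two propositions.

\begin{prop}\label{prop:wound}
If $\Lambda$ is positive, $C$ is regular and $Y=C\Lambda$, then $\mu_Y$ has a wound basis.
\end{prop}

\begin{prop}\label{prop:inverse}
Each $z\in U_\Gamma$ is contained in exactly one point of $\Omega_\Gamma$. The set $U_\Gamma$ is open in the space of configurations.
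\end{prop}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:inj}]
Let $Y\in\widetilde\Lambda(\Omega_\Gamma)$, and let $z$ be a wound basis of $\mu_Y$. By \eqref{eq:fiber}, $z\in U_\Gamma$, and $Y$ has exactly one preimage in $\Omega_\Gamma$. If $Y'\in\mathcal O_k(\Lambda)$ is close to $Y$, then $\mu_{Y'}$ has a basis close to $z$. This basis lies in $U_\Gamma$, so $Y'\in\widetilde\Lambda(\Omega_\Gamma)$.
\end{proof}

\subsection{Sign Changes}

\begin{thm}[Gantmacher--Krein \cite{GK}; see also \cite{Kar}]\label{thm:GK}
Let $V\subset\R^n$ be a $d$-plane with non-negative Pl\"ucker coordinates, and let $0\ne v\in V$. Then $v_1,\dots,v_n$ has at most $d-1$ sign changes when zeros are ignored. If the Pl\"ucker coordinates are positive, the same bound holds for any assignment of signs to the zeros.
\end{thm}

For a sequence which is periodic up to sign, let $\var v$ be the number of sign changes per period, ignoring zeros. It does not decrease when entries are inserted, or when $v$ is perturbed slightly. For a sequence $z$ of vectors in $\R^2$ and a linear form $\ell\neq0$, write $\ell(z)=(\ell(z_i))_i$. If the $z_i$ turn in one direction, in steps strictly between $0$ and $\pi$, through a total angle $N\pi$ per period, then $\var\ell(z)=N$. The next lemma is a converse.

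\begin{lem}\label{lem:var}
Let $d\ge1$, and let $E$ be a linear space of sequences with $v_{i+n}=(-1)^dv_i$. Assume that $\var\le d$ on $E$, and that $v\mapsto(v_i,v_{i+1})$ maps $E$ onto $\R^2$ for all $i$. Let $z$ be a sequence in $\R^2$ such that $\ell(z)\in E$ and $\var\ell(z)\ge d$ for every $\ell\ne0$. Then all $\br{z_i}{z_{i+1}}$ are non-zero and of the same sign, and $z$ turns through $d\pi$ per period.
\end{lem}

\begin{proof}
If $\br{z_i}{z_{i+1}}=0$, then some $v=\ell(z)$ has $v_i=v_{i+1}=0$. Let $\sigma$ be the sign of the preceding non-zero entry. Perturb $v$ inside $E$ so that $v_i,v_{i+1}$ acquire the signs $-\sigma,\sigma$. This adds two sign changes, which is impossible.

If $\br{z_{i-1}}{z_i}$ and $\br{z_i}{z_{i+1}}$ have opposite signs, take $\ell=\br{z_i}{\cdot\,}$. Then $v_i=0$ and $v_{i-1}v_{i+1}>0$, and again a perturbation adds two sign changes. So $z$ turns in one direction, and the total angle is $\pi\var\ell(z)=d\pi$.
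\end{proof}

For $0\ne v\in\R^{2k}$, the number $\var v$ has the parity of $k-1$, and exceeds the number of sign changes of $v_1,\dots,v_{2k}$ by $0$ or $1$. Theorem~\ref{thm:GK} therefore gives
\begin{equation}\label{eq:var}
\var v\le k-1\qquad\text{for }v\in C\in\OG^{\ge}_{k,2k}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:wound}]
Let $0\ne v\in\mu_Y$, and give signs to the zeros of $v$ without creating sign changes. The vector $v\eta$ lies in the column span of $\Lambda$, so by Theorem~\ref{thm:GK} it changes sign in at most $k+1$ of the $2k-1$ gaps. In each of the other gaps $v$ changes sign. Thus $\var v\ge k-2$, and by parity $\var v\ge k-1$. Apply Lemma~\ref{lem:var} to $E=C$ and a basis $z$ of $\mu_Y$, and swap the rows of $z$ if necessary.
\end{proof}

\subsection{Inverting a BCFW Step}

\begin{lem}\label{lem:split}
Let $C_R,C_L$ be regular, let $t\ge0$, and let $z\subset\Rot_0(t)(C_R\bowtie C_L)$ be wound. Then the halves $z^R\subset C_R$ and $z^L\subset C_L$ of $z(t)$ are wound, and $t$ is the descending zero of $f_j$, where $j=2k_R-1$.
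\end{lem}

\begin{proof}
Put $\epsilon=(-1)^{k_R-1}$. For $v\in C_R\bowtie C_L$, let
\[
\widehat v=(\epsilon\nu,\ v_1,\dots,v_j,\ \nu,\ v_{j+1},\dots,v_{2k}),
\]
extended by $\widehat v_{i+2k+2}=(-1)^{k-1}\widehat v_i$. Let $E$ be the space of these sequences. The stretch of $\widehat v$ from $\epsilon\nu$ to $\nu$ is a full period of $v^R$. The next stretch, from $\nu$ to $(-1)^{k-1}\epsilon\nu=(-1)^{k_L-1}\nu$, is a full period of $v^L$. So any two consecutive entries of $\widehat v$ can be prescribed freely. If $\nu\ne0$, then \eqref{eq:var} gives
\[
\var\widehat v=\var v^R+\var v^L\le(k_R-1)+(k_L-1)=k-1 .
\]
By perturbation, $\var\le k-1$ on all of $E$.

The map $\Rot_0(t)$ does not increase $\var$, since it replaces $v_0,v_1$ by positive multiples of two points of the segment from $v_0$ to $v_1$, taken in order. For $v=\ell(z(t))$ with $\ell\neq0$ we obtain
\[
\var\widehat v\ge\var v\ge\var\ell(z)=k-1 .
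\]
Now Lemma~\ref{lem:var} applies to $\widehat{z(t)}$. It shows that all consecutive brackets of $z^R$ and $z^L$ have the sign of $\br{z_2}{z_3}>0$, and that $\Phi(z^R)+\Phi(z^L)=(k-1)\pi$. By \eqref{eq:var} the summands are at most $(k_R-1)\pi$ and $(k_L-1)\pi$. So both bounds are attained, and the halves are wound.

Finally, $x_0(t)-x_j=\nu\nu^\intercal$ gives $f_j(t)=0$. The vectors $z_0(t),\epsilon\nu,z_1(t)$ are consecutive in $\widehat{z(t)}$, so $f_j'(t)<0$ by \eqref{eq:der}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
For $k=2$, the set $U_\Gamma$ consists of all wound configurations, and the point is the row span of $z$. Let $\Gamma=(R,L)$, and let $z\subset\Rot_0(t)(C_R\bowtie C_L)\in\Omega_\Gamma$ be wound. By Lemmas~\ref{lem:split} and~\ref{lem:shift}(1), $z$ determines $t$. It then determines $\nu$, through
\begin{equation}\label{eq:nu}
\nu\nu^\intercal=x_0(t)-x_j,\qquad\br{z_j}{\nu}>0 .
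\end{equation}
Hence it determines the halves $z^R\in U_R$ and $z^L\in U_L$ of $z(t)$, and by induction also $C_R$ and $C_L$.

Let $\widetilde z$ be a configuration close to $z$. It is wound. Since $t>0$ is a simple zero of $f_j$, the corresponding function of $\widetilde z$ has a descending zero $\widetilde t>0$ close to $t$. The matrix $\widetilde x_0(\widetilde t)-\widetilde x_j$ is singular and close to $\nu\nu^\intercal\ne0$, so it equals $\widetilde\nu\widetilde\nu^\intercal$ with $\widetilde\nu$ close to $\nu$. By induction the halves of $\widetilde z(\widetilde t)$ lie in $U_R$ and $U_L$. Thus $\widetilde z\in U_\Gamma$.
\end{proof}

\section{Local Separation}\label{sec:local}

Here we complete the proof of Theorem~\ref{thm:inj}, in the form given in \cite[Theorem 6.0.1]{OT}. Adjacent cells $\Omega_+,\Omega_-$ come from graphs whose trees differ by a flip. That is, the graphs are built in the same way, except that one contains $((A,B),D)$ where the other contains $(A,(B,D))$. The corresponding planes are
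\[
\Rot_0(t)\bigl(\Rot_0(u)(C_A\bowtie C_B)\bowtie C_D\bigr),\qquad
\Rot_0(t)\bigl(C_A\bowtie\Rot_0(u)(C_B\bowtie C_D)\bigr).
\]
They agree for $u=0$, and this gives the common boundary cell $\Omega_0$. The three cells form a \emph{boundary triplet} in the terminology of \cite{OT}.

\begin{prop}\label{prop:local}
For positive $\Lambda$ there is an open set $W\supset\Omega_0$ such that $\widetilde\Lambda$ is injective on $W\cap(\Omega_+\cup\Omega_0\cup\Omega_-)$.
\end{prop}

\begin{proof}
The points of $\Omega_0$ are regular, and Lemma~\ref{lem:split} allows a zero parameter. So the inversion in the proof of Proposition~\ref{prop:inverse} works on each of $\Omega_+\cup\Omega_0$ and $\Omega_-\cup\Omega_0$. It shows that $\widetilde\Lambda$ is injective on each, and that all parameters and halves depend continuously on a wound basis $z$ of $\mu_Y$.

The two inversions coincide until they reach the flipped subgraph, so from a given $z$ they arrive there with the same configuration $w$. Let $i<j$ be the positions of the two cuts of $w$, and let $f_i,f_j$ be the functions of $w$. On $\Omega_0$ both have a descending zero at $t$. Hence, near a given point of $\Omega_0$, they have descending zeros $t_i,t_j$ in an interval on which both decrease. These zeros depend only on $Y$.

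On $\Omega_+$ we have $t=t_j$. Let $w^R$ be the first half of $w(t_j)$. The function $h(s)=S_{0i}(w^R(s))$ has a descending zero at $u>0$, and $h(0)=f_i(t_j)$. As we approach the given point, $u$ tends to $0$ and $h'$ stays negative on a fixed interval around $0$. So near that point $f_i(t_j)>0$, which means $t_j<t_i$. In the same way $t_i<t_j$ on $\Omega_-$ near that point. Let $W$ be the union of the neighborhoods so obtained. The sign of $t_i-t_j$ separates the images of $W\cap\Omega_+$ and $W\cap\Omega_-$.
\end{proof}

\section{Strong Positivity and Mandelstam Variables}\label{sec:strong}

We recall the definition of strong positivity and extract the one consequence that we need.

Lam's Temperley--Lieb immanants $\Delta_{\tau,T}(C)$ \cite{Lam} are indexed by a non-crossing partial matching $\tau$ of $[2k]$ and a set $T$ of unmatched indices, where $\tau$ has $k-|T|$ arcs. They are non-negative on the non-negative Grassmannian. For $|A|=k$ they satisfy
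\begin{equation}\label{eq:TL}
\Delta_A(C)\,\Delta_{A^c}(C)=\sum_\tau\Delta_{\tau,\emptyset}(C),
\end{equation}
where $\tau$ runs over the non-crossing perfect matchings that pair $A$ with $A^c$. Galashin \cite{Gal} expands the Mandelstam variables in these immanants; the formula is reproduced in \cite[Section 7.1]{OT}. For the external data $(\eta\Lambda,\Lambda)$ and $C\in\OG^{\ge}_{k,2k}$ it says that, up to a non-zero factor independent of $I$,
\begin{equation}\label{eq:imm}
S_I(C\Lambda)=\sum_{(\tau,T)}c^I_{\tau,T}(\Lambda)\,\Delta_{\tau,T}(C).
\end{equation}
The sum is over the pairs in which at least two arcs join $I$ to $I^c$, and the $c^I_{\tau,T}$ are explicit quadratic expressions in the minors of $\Lambda$. A positive $\Lambda$ is called \emph{strongly positive} in \cite{OT} if all these coefficients are positive, for all planar Mandelstam variables $S_I$.

\begin{lem}\label{lem:strong}
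Strongly positive matrices are Mandelstam-positive.
\end{lem}

\begin{proof}
Let $C\in\OG^{>}_{k,2k}$. Choose a set $A$ of size $k$ which contains $I$ or $I^c$. Every $\tau$ in \eqref{eq:TL} then has at least two arcs joining $I$ to $I^c$, and one of these $\tau$ has $\Delta_{\tau,\emptyset}(C)>0$. So the right side of \eqref{eq:imm} is positive. The common factor is positive as well, since $S_{\{1,2\}}$ is a square.
\end{proof}

\section{The BCFW Tiling}\label{sec:tiling}

We deduce Theorem~\ref{thm:tiling} from two propositions in which $\Lambda$ does not appear. The rest of the section is devoted to their proofs.

\begin{prop}\label{prop:cover}
Every wound spacelike configuration is contained in a point of $\overline{\Omega_\Gamma}$, for some $\Gamma\in\BCFW_k$.
\end{prop}

\begin{prop}\label{prop:unique}
A spacelike configuration lies in $U_\Gamma$ for at most one $\Gamma\in\BCFW_k$.
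\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
By Section~\ref{sec:inj}, the cells map injectively and their images are open. The set $\mathcal O^\circ=\widetilde\Lambda(\OG^{>}_{k,2k})$ is dense in $\mathcal O_k(\Lambda)$. For $Y\in\mathcal O^\circ$, the plane $\mu_Y$ has a wound basis by Proposition~\ref{prop:wound}, and this basis is spacelike by hypothesis.

By \eqref{eq:fiber} and Proposition~\ref{prop:cover}, every $Y\in\mathcal O^\circ$ lies in the closure of some $\widetilde\Lambda(\Omega_\Gamma)$. So the union of the images is dense. If two images met, their intersection would be open and would contain a point of $\mathcal O^\circ$, contradicting Proposition~\ref{prop:unique}. The statement on strongly positive matrices follows from Lemma~\ref{lem:strong}.
\end{proof}

\subsection{Simple Polygons}

Identify $\R^2$ with $\mathbb C$, and project symmetric matrices to the plane by
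\[
\pr\begin{pmatrix}\alpha&\beta\\ \beta&\gamma\end{pmatrix}=\alpha-\gamma-2\beta\sqrt{-1}.
\]
Then $\pr(aa^\intercal)=\bar a^2$, and the kernel of $\pr$ consists of the scalar matrices. Let $P(z)$ be the closed oriented polygon with vertices $p_i=\pr x_i$.

\begin{lem}\label{lem:polygon}
If $z$ is spacelike, then $P(z)$ is simple. Moreover, $\Phi(z)=(k-1)\pi$ if $P(z)$ runs counterclockwise, and $\Phi(z)=(k+1)\pi$ otherwise.
\end{lem}

\begin{proof}
The vectors from $p_i$ to $p_{i-1}$ and to $p_{i+1}$ are $(-1)^{i+1}\bar z_i^2$ and $(-1)^{i+1}\bar z_{i+1}^2$. So the angle at $p_i$ on the left of the polygon is $2\phi_i\in(0,2\pi)$, and adjacent edges meet only at their common vertex.

Let $y\in[x_a,x_{a+1}]$ and $y'\in[x_b,x_{b+1}]$ lie on non-adjacent edges. The edge directions have rank one, so $-\det(y-y')$ is affine in each of $y,y'$. It is thus a convex combination of the four non-negative numbers $S_{a'b'}$ with $a'\in\{a,a+1\}$ and $b'\in\{b,b+1\}$. If $y$ or $y'$ is interior to its edge, then a pair with $a'\equiv b'\pmod2$ has positive weight, and $\det(y-y')<0$. If both are vertices, then either $\det(y-y')<0$ or $y-y'$ has rank one. In no case is $y-y'$ scalar, so $P(z)$ is simple.

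The interior angles of a simple $2k$-gon add up to $(2k-2)\pi$. They are the $2\phi_i$ in the counterclockwise case, and the $2\pi-2\phi_i$ otherwise.
\end{proof}

\subsection{The First Contact}

Let $k\ge3$, and let $z$ be wound and spacelike. Let $t_*$ be the first positive time at which one of $f_2,\dots,f_{2k-2}$ vanishes. The indices $m$ with $f_m(t_*)=0$ are the \emph{contacts} of $z$.

\begin{lem}\label{lem:contact}
\begin{enumerate}
\item The time $t_*$ is finite.
\item Every contact $j$ is odd, and $x_0(t_*)-x_j=\nu\nu^\intercal$ for some $\nu\ne0$.
\item Let $j$ be a contact. For suitable, arbitrarily small $r$, replacing $z$ by $\Rot_j(r)z$ makes $f_j$ negative at the original time $t_*$, and leaves the other $f_m$ unchanged.
\item If $j$ is the only contact, then the halves of $z(t_*)$ are spacelike, and for one choice of the sign of $\nu$ they are wound.
\end{enumerate}
\end{lem}

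\begin{proof}
(1) Otherwise $z(s)$ is spacelike for all $s\ge0$, and by continuity it stays wound. By Lemma~\ref{lem:polygon}, the signed area of $P(z(s))$ stays positive. Up to a constant, this area is the signed area of the triangle $p_{-1},p_0(s),p_1$, which equals
\[
\br{z_0}{z_1}\;z_0(s)\cdot z_1(s)=\tfrac14\br{z_0}{z_1}\bigl(e^{-2s}|z_0+z_1|^2-e^{2s}|z_0-z_1|^2\bigr).
\]
This tends to $-\infty$, a contradiction.

(2) Put $y=x_0(t_*)$. The matrix $y-x_j$ is singular, hence semidefinite. Suppose that $x_j-y$ is positive semidefinite. The matrices $y-x_{\pm1}$ are positive semidefinite, so the $x_j-x_{\pm1}$ are too, and $S_{1,j},S_{-1,j}\le0$. But $j$ is not adjacent to both $1$ and $-1$, as $k\ge3$. This contradiction shows that $y-x_j=\nu\nu^\intercal$ with $\nu\ne0$.

If $j$ were even, we would have
\[
y-x_{j-1}=\nu\nu^\intercal+z_jz_j^\intercal,\qquad y-x_{j+1}=\nu\nu^\intercal+z_{j+1}z_{j+1}^\intercal .
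\]
Since $z_j,z_{j+1}$ are independent, one of these has positive determinant. But $S_{0m}(z(t_*))\ge0$ for all $m$. So $j$ is odd.

(3) The map $\Rot_j(r)$ commutes with $\Rot_0$ and moves only $x_j$, so it changes only $f_j$. By (2), the even indices $j\pm1$ are not contacts, so
\[
\br{z_j}{\nu}^2=f_{j-1}(t_*)>0,\qquad\br{\nu}{z_{j+1}}^2=f_{j+1}(t_*)>0 .
\]
By \eqref{eq:der}, the derivative of $f_j(t_*)$ with respect to $r$ is non-zero at $r=0$.

(4) Two non-adjacent vertices of a half are non-adjacent vertices of $z(t_*)$, and are not the pair $\{0,j\}$. So the halves are spacelike. Also, $S_{i-1,i+1}(z(s))$ does not vanish for $0\le s\le t_*$, by (2). Hence $w=z(t_*)$ is wound.

The angles of the two halves are those of $w$, with one change. For $m\in\{0,j\}$, the angle $\phi_m$ is replaced by the angles from $\R w_m$ to $\R\nu$ and from $\R\nu$ to $\R w_{m+1}$. These two add up to $\phi_m$ if $\br{w_m}{\nu}\br{\nu}{w_{m+1}}>0$, and to $\phi_m+\pi$ if this product is negative. The product is non-zero because the halves are spacelike. For $m=0$ it is positive, by \eqref{eq:der} and $f_j'(t_*)\le0$. Therefore
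\[
\Phi(w^R)+\Phi(w^L)\in\{(k-1)\pi,\ k\pi\}.
\]
By Lemma~\ref{lem:polygon}, the summands are $(k_R\pm1)\pi$ and $(k_L\pm1)\pi$, where $k_R+k_L=k+1$. So both signs are minus, the sum is $(k-1)\pi$, and the product is positive for $m=j$ as well.

Choose the sign of $\nu$ so that $\br{w_j}{\nu}$ and $\br{\nu}{w_{j+1}}$ are positive. Turning $w^R_1$ through the successive angles of $w^R$ then gives the directions of $w^R_2,\dots,w^R_{2k_R}$, and finally that of $(-1)^{k_R-1}w^R_1=w^R_{2k_R+1}$. So the closing bracket is positive too, and $w^R$ is wound. The same argument applies to $w^L$.
\end{proof}

\subsection{Surjectivity}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We use induction on $k$, the case $k=2$ being clear. Since $\bigcup_\Gamma\overline{\Omega_\Gamma}$ is compact, the configurations contained in its points form a closed set. We may therefore perturb $z$ slightly. After the perturbation of Lemma~\ref{lem:contact}(3), the function $f_j$ vanishes strictly before all other $f_m$. So we may assume that $z$ has a single contact.

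By Lemma~\ref{lem:contact}(4) and induction, the halves of $z(t_*)$ are contained in some $C_R\in\overline{\Omega_R}$ and $C_L\in\overline{\Omega_L}$. Then $z\subset\Rot_0(t_*)(C_R\bowtie C_L)$, and this plane lies in $\overline{\Omega_{(R,L)}}$ because amalgamation is continuous.
\end{proof}

\subsection{Separation}\label{sec:sep}

It remains to show that the cut prescribed by a BCFW cell is always the first contact.

\begin{lem}\label{lem:overshoot}
Let $\Gamma=(R,L)$, and let $z\subset\Rot_0(t)(C_R\bowtie C_L)\in\Omega_\Gamma$ be wound and spacelike. Then $f_m\ge0$ on $[0,t]$ for all $m$.
\end{lem}

\begin{proof}
We first consider any $z\in U_\Gamma$, spacelike or not. For $s<s'$, let $Q(s,s')$ be the quadrilateral with vertices $p_0(s),p_1,p_0(s'),p_{-1}$. It is the polygon of the configuration $(z_1(s),z_1(s'),-z_0(s'),-z_0(s))$. In the positively oriented basis $z_1(s),-z_0(s)$, this configuration is
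\[
\begin{pmatrix}1&\cosh(s'-s)&\sinh(s'-s)&0\\0&\sinh(s'-s)&\cosh(s'-s)&1\end{pmatrix}.
\]
Its minors are positive, so it is wound and spacelike. By Lemma~\ref{lem:polygon}, $Q(s,s')$ is simple and counterclockwise.

Let $z^R\in U_R$ and $z^L\in U_L$ be the halves of $z(t)$ given by Lemma~\ref{lem:split}. For $0<s<t$, cancelling opposite edges gives an equality of oriented cycles
\begin{equation}\label{eq:cycles}
P(z)=Q(0,s)+Q(s,t)+P(z^R)+P(z^L).
\end{equation}
By induction on $k$, it follows that $P(z)$ has non-negative winding number around almost every point. The case $k=2$ is Lemma~\ref{lem:polygon}.

The quadrilaterals $Q(0,s)$ and $Q(s,t)$ traverse the two edges at $p_0(s)$ in opposite directions, and each has its interior on the left. So almost every point near $p_0(s)$ lies inside one of them. By \eqref{eq:cycles}, the winding number of $P(z)$ is at least $1$ almost everywhere near $p_0(s)$.

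Now let $z$ be spacelike, and suppose that $f_m(s)<0$. By continuity we may assume $0<s<t$. The matrix $x_0(s)-x_m$ is definite, so $g(x_0(s)-x_m)g^\intercal$ is scalar for some $g\in\mathrm{SL}_2(\R)$. Replace $z$ by $gz$. This preserves the hypotheses, and now $p_0(s)=p_m$. But $P(z)$ is a simple polygon, so every neighborhood of its vertex $p_m$ contains an open set of exterior points. There the winding number is $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We use induction on $k$; for $k=2$ there is only one graph. Let $z\in U_{(R,L)}$ be spacelike, put $j=2k_R-1$, and let $t>0$ be its rotation parameter. By Lemma~\ref{lem:split}, $t$ is the descending zero of $f_j$. In particular $t_*\le t$.

Suppose that $z$ has a contact $m\ne j$, and perturb $z$ at $m$ as in Lemma~\ref{lem:contact}(3). The result is spacelike, and it lies in $U_{(R,L)}$ by Proposition~\ref{prop:inverse}. Its parameter is still $t$, because $f_j$ has not changed. But $f_m$ is now negative at a point of $[0,t]$, contrary to Lemma~\ref{lem:overshoot}.

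So $j$ is the only contact, and $t=t_*$ by Lemma~\ref{lem:shift}(1). Thus $j$ and $t$ are determined by $z$ without reference to the graph. By \eqref{eq:nu}, so are the halves $z^R\in U_R$ and $z^L\in U_L$ of $z(t)$. These are spacelike by Lemma~\ref{lem:contact}(4), so by induction they determine $R$ and $L$.
\end{proof}

\end{document}
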